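\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Poisson transforms and minimal polynomials]
{Poisson transforms on Riemannian symmetric spaces and minimal polynomials:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oshima and Shimeno described the Poisson integrals over any boundary of a
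Riemannian symmetric space of the noncompact type by differential equations
coming from minimal polynomials. We give a short proof. The results on
generalized Verma modules that they import are deduced from one product
formula along a path in the Dynkin diagram. Their calculation for $U(p,q)$ is
replaced by a comparison of $K$-types.
\end{abstract}
\maketitle

\section{Introduction}

Every harmonic function on the unit disk is the Poisson integral of a
hyperfunction on the circle. For a Riemannian symmetric space $G/K$ of the
noncompact type, the circle is replaced by $G/P$ with $P$ a minimal parabolic
subgroup. Laplace's equation is replaced by the system $\mathcal M$ of
eigenvalue equations for the invariant differential operators. Helgason
conjectured, and Kashiwara {\em et al.}~\cite{K} proved, that all solutions of
$\mathcal M$ are Poisson integrals. Shimeno~\cite{S1} treated line bundles.

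The Satake compactifications of $G/K$ also contain smaller boundaries
$G/P_\Xi$, and Poisson integrals over them satisfy further equations. The
first such equations were found by Hua~\cite{Hua}. Complete systems for the
Shilov boundary are due to Johnson and Kor\'anyi~\cite{JK} and
Shimeno~\cite{S2} in the tube case, and to Berline and Vergne~\cite{BV} and
Koufany and Zhang~\cite{KZ1,KZ2} in the non-tube case. Johnson~\cite{J}
treated harmonic functions for an arbitrary boundary.

The main theorem of Oshima and Shimeno~\cite{OS} covers all boundaries and
line bundles. It says that the Poisson integrals over $G/P_\Xi$ are the
solutions of $\mathcal M$ killed by a two sided ideal $I$ of $U(\g)$, and that
generators of $I$ are given by minimal polynomials. The proof has two parts.
The first, \cite[Theorem~3.2]{OS}, is a brief reduction to the identity
\eqref{eq:gap} below. The second is that identity, which is quoted from the
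long papers of Oshima~\cite{O} and Oda and Oshima~\cite{OO}. For $U(p,q)$ the
order of the equations is then lowered by solving a system of recursions in
the Iwasawa decomposition \cite[Theorem~4.2, Corollary~4.3]{OS}.

We keep the reduction and simplify the rest. To obtain \eqref{eq:gap} we
compute a single diagonal entry of a resolvent for each simple root of the
Levi subalgebra. The entry satisfies a scalar recursion, and the solution is a
product which has the same form for every root system and every irreducible
representation. For $U(p,q)$ no recursion is needed to lower the order: one
factor of the minimal polynomial can be dropped because a certain $K$-type is
missing from the corresponding subquotient. No result of \cite{O,OO,OS} is
used.

Several ingredients have earlier sources. The use of the Casimir element in
Lemma~\ref{lem:cas} goes back to Kostant~\cite{Ko} and Gould~\cite{Go}, and
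\cite{OO} mentions it as an alternative. Testing an ideal on the weights
$\lambda-\alpha$, and reaching $\alpha$ by a chain of extremal weights, are
ideas of \cite{O,OO}. The method closest to ours is that of Protsak~\cite{Pr},
who reads minimal polynomials from the poles of the projected resolvent. He
computes all its entries for the natural representations of the classical
algebras, by induction on the rank. For $\mathfrak{gl}_n$ our product is of
the kind found by Perelomov and Popov~\cite{PP}. What we add is the uniform
formula of Lemma~\ref{lem:prod}, the short deductions from it, and the
argument for $U(p,q)$.

Notation is fixed in \S2 and the general theorem is proved in \S3. In \S4 we
treat $U(p,q)$. There we also show by examples that the printed form of
\cite[Corollary~4.3]{OS}, and a statement on exceptional algebras quoted in
\cite{OS}, need correction. References to \cite{OS} are to the version of
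November 2010.

\section{Poisson transforms on symmetric spaces}

Let $G$ be a connected real reductive Lie group, possibly with infinite
center. Let $G=KAN$ be an Iwasawa decomposition, $P=MAN$ the minimal parabolic
subgroup and $P_\Xi\supset P$ a parabolic subgroup. Every component of $P_\Xi$
meets $M$. We write $\g$, $\mathfrak k$, $\mathfrak a_{\mathfrak p}$,
$\mathfrak n$, $\mathfrak p_0$, $\mathfrak p_\Theta$ for the {\em
complexified} Lie algebras of $G$, $K$, $A$, $N$, $P$, $P_\Xi$. The algebra
$U(\g)$ acts on functions on $G$ by left invariant differential operators.

Choose a Cartan subalgebra $\mathfrak a\supset\mathfrak a_{\mathfrak p}$ and a
Borel subalgebra $\mathfrak b$ with
$\mathfrak a\subset\mathfrak b\subset\mathfrak p_0$. Let $\rho$ be half the
sum of the positive roots. Write
$\mathfrak p_\Theta=\g_\Theta+\mathfrak n_\Theta$ for the Levi decomposition,
where $\Theta$ is the set of simple roots of $\g_\Theta$. Fix a non-degenerate
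invariant symmetric form $\ang{\ }{\ }$ on $\g$, positive definite on the real
span of the roots. Put $|\xi|^2=\ang\xi\xi$ and $\beta^\vee=2\beta/|\beta|^2$,
and choose root vectors with $\ang{X_\beta}{X_{-\beta}}=1$. A {\em highest
weight vector} is a non-zero $\mathfrak b$-eigenvector in any $\g$-module.

Let $\chi$ and $\tau$ be characters of $K$ and $P_\Xi$ with $\tau=\chi^{-1}$
on $K\cap P_\Xi$. Put $\lambda=d\tau$ and
$\Lambda=\lambda|_{\mathfrak a}+\rho$. Then
\begin{equation}\label{eq:one}
 \ang\lambda\alpha=0,\qquad \ang\Lambda{\alpha^\vee}=1\qquad(\alpha\in\Theta).
\end{equation}
We call $\Lambda$ {\em regular} if it is orthogonal to no root. For $Q=P$ or
$P_\Xi$, let $\mathcal B(G/Q;\tau)$ be the space of hyperfunctions $\phi$ on
$G$ with $\phi(gx)=\tau(x)\phi(g)$ for $x\in Q$. The Poisson transform is
\[
 \mathcal P\phi(g)=\int_K\phi(gk)\chi(k)\,dk,
\]
where we integrate over $K$ modulo the center of $G$. It takes values in the
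space $\mathcal A(G/K;\mathcal M)$ of real analytic solutions of
\[
 \mathcal M:\quad u(gk)=\chi(k)^{-1}u(g)\quad(k\in K),\qquad
 Du=\gamma(D)(\Lambda|_{\mathfrak a_{\mathfrak p}})\,u\quad(D\in U(\g)^K).
\]
Here $\gamma$ is the Harish-Chandra homomorphism. It identifies the invariant
differential operators on the line bundle with the polynomials on
$\mathfrak a_{\mathfrak p}^*$ invariant under the restricted Weyl group. As in
\cite[Theorem~3.2]{OS}, the characterizations below have the hypothesis
\begin{equation}\label{eq:B}\tag{B}
 \mathcal P:\mathcal B(G/P;\tau)\to\mathcal A(G/K;\mathcal M)
 \text{ is bijective.}
\end{equation}
By \cite{K} this holds if $\chi=1$ and the real part of
$\Lambda|_{\mathfrak a_{\mathfrak p}}$ is dominant, in particular in the
harmonic case $\chi=1$, $\tau=1$. For $\chi\ne1$ see \cite{S1}.

Define the Poisson kernel of $G/P_\Xi$ by
\[
 \psi(xk)=\tau(x)\,\bigl|\det\bigl(\Ad(x)|_{\mathfrak n_\Theta}\bigr)\bigr|\,
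 \chi(k)^{-1}\qquad(x\in P_\Xi,\ k\in K).
\]
For $\phi\in\mathcal B(G/P_\Xi;\tau)$ the product $\phi(gy)\psi(y^{-1})$ is a
density in $y\in G/P_\Xi$. Its integral is invariant under translation, so
\begin{equation}\label{eq:kernel}
 \mathcal P\phi(g)=\int_K\phi(k)\psi(k^{-1}g)\,dk .
\end{equation}
In particular $\psi$ is the transform of a delta function and solves
$\mathcal M$.

\section{The Hua type operators}

\subsection{Two sided ideals}
Let $J(\lambda)\subset J_0(\lambda)\subset J_\Theta(\lambda)$ be the left
ideals of $U(\g)$ generated by the elements $X-\lambda(X)$, with $X$ in
$\mathfrak b$, $\mathfrak p_0$ and $\mathfrak p_\Theta$ respectively. Put
$M_\Theta(\lambda)=U(\g)/J_\Theta(\lambda)$. Its annihilator is the largest
two sided ideal contained in $J_\Theta(\lambda)$. We first reproduce the
reduction of \cite[Theorem~3.2]{OS}.

\begin{thm}\label{thm:red}
Assume \eqref{eq:B}. If a two sided ideal $I$ satisfies
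$J_\Theta(\lambda)=I+J_0(\lambda)$, then
\begin{equation}\label{eq:image}
 \mathcal P\,\mathcal B(G/P_\Xi;\tau)
 =\{u\in\mathcal A(G/K;\mathcal M)\,;\,Iu=0\}.
\end{equation}
\end{thm}
\begin{proof}
For $D\in U(\g)$ let $D^\dagger$ be the right invariant operator which agrees
with $\Ad(g^{-1})D$ at each point $g$. The ideal $I$ is a union of finite
dimensional $\Ad(G)$-stable spaces. For a basis $D_i$ of such a space, the
$D_i^\dagger$ and the $D_i$ are related by an invertible matrix of analytic
functions. Hence $I$ and $I^\dagger$ kill the same hyperfunctions. Since
$\mathcal P$ is injective and commutes with $I^\dagger$, for
$\phi\in\mathcal B(G/P;\tau)$ we have
\[
 I\mathcal P\phi=0\iff I\phi=0\iff J_\Theta(\lambda)\phi=0 .
\]
The last condition is equivariance under the identity component of $P_\Xi$,
which together with $M$ generates $P_\Xi$. The surjectivity of $\mathcal P$
finishes the proof.
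\end{proof}

The hypothesis on $I$ follows from the identity
\begin{equation}\label{eq:gap}\tag{GAP}
 J_\Theta(\lambda)=I+J(\lambda).
\end{equation}
We say that $I$ {\em excludes} a root $\alpha\in\Theta$ if no highest weight
vector of weight $\lambda-\alpha$ is killed by $I$.

\begin{lem}\label{lem:excl}
A two sided ideal $I\subset J_\Theta(\lambda)$ which excludes every
$\alpha\in\Theta$ satisfies \eqref{eq:gap}.
\end{lem}
\begin{proof}
The module $U(\g)/(I+J(\lambda))$ is killed by $I$. Let $w$ be the class of
$1$ and let $\alpha\in\Theta$. By \eqref{eq:one}, $X_{-\alpha}w$ is zero or a
highest weight vector of weight $\lambda-\alpha$, so it is zero. These
$X_{-\alpha}$ and $\mathfrak b$ generate $\mathfrak p_\Theta$. Hence
$J_\Theta(\lambda)w=0$.
\end{proof}

\subsection{Minimal polynomials}
Let $V$ be a finite dimensional irreducible $\g$-module with highest weight
$\omega$. For dual bases $\{Y_i\}$ and $\{Y^i\}$ of $\g$ put
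\[
 C=\sum_iY_iY^i,\qquad
 \F=\sum_iY_i\otimes Y^i\in\operatorname{End}(V)\otimes U(\g).
\]
We regard $\F$ as a matrix with entries in $\g$. It acts on $V\otimes W$ for
every $\g$-module $W$ and commutes with the diagonal action of $\g$. For a
polynomial $h$, the entries of $h(\F)$ span an
$\operatorname{ad}(\g)$-stable space, so the left ideal they generate is two
sided. For $\nu\in\mathfrak a^*$ and a weight $\varpi$ of $V$ put
\begin{equation}\label{eq:c}
 c_\nu(\varpi)=\ang{\nu+\rho}\varpi+\tfrac12|\varpi|^2
 -\ang\rho\omega-\tfrac12|\omega|^2,
\end{equation}
and write $c=c_\lambda$. Then $c_\nu(\omega)=\ang\nu\omega$ and
\begin{equation}\label{eq:diff}
 c_\nu(\varpi)-c_\nu(\varpi-\beta)=\ang{\nu+\rho+\varpi}\beta-\tfrac12|\beta|^2.
\end{equation}
If $\beta$ is a simple root, the right side equals $\ang{\nu+\varpi}\beta$.

Call $\varpi$ {\em $\Theta$-highest} if it is the highest weight of an
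irreducible $\g_\Theta$-submodule of $V$. Choose $\mathfrak p_\Theta$-submodules
$0=V_0\subsetneq\dots\subsetneq V_d=V$ such that $\mathfrak n_\Theta$ kills
$V_j/V_{j-1}$ and $c$ has a single value $b_j$ on the highest weights of the
$\g_\Theta$-module $V_j/V_{j-1}$. Any composition series will do. Put
\[
 q_V(x)=\prod_{j=1}^d(x-b_j),
\]
and let $I_V$ be the ideal generated by the entries of $q_V(\F)$. The roots of
$q_V$ are the values of $c$ on the $\Theta$-highest weights.

\begin{exmp}
Let $\g$ be classical and $V$ the dual of the defining representation. Use the
form $\trace XY$ for $\mathfrak{gl}_n$ and $\frac12\trace XY$ otherwise. Write
the weights as $\varepsilon_1>\dots>\varepsilon_n$, followed by $0$ and the
$-\varepsilon_i$ where these occur. Then
\begin{equation}\label{eq:nat}
 c_\nu(\varepsilon_i)=\ang\nu{\varepsilon_i}-(i-1).
\end{equation}
Take the flag given by the blocks of $\g_\Theta$, and let
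$\ang\lambda{\varepsilon_i}=-\lambda_j$ on the block $n_{j-1}<i\le n_j$. This
block gives the root $\lambda_j+n_{j-1}$ of $q_V(-x)$. The opposite block
gives $2n+\delta-\lambda_j-n_j$, where $\delta=1,0,-1$ for $\mathfrak{sp}_n$,
$\mathfrak o_{2n+1}$, $\mathfrak o_{2n}$. A middle block on which $\lambda$
vanishes gives the number of weights preceding it. Thus $-\F$ is the matrix,
and $\pm q_V(-x)$ the polynomial $q_\Theta$ or $q_{\bar\Theta}$, of
\cite[\S3.2]{OS}.
\end{exmp}

\begin{lem}\label{lem:cas}
Let $w$ be a vector of a $\g$-module with $Xw=\lambda(X)w$ for
$X\in\mathfrak p_\Theta$, and put $S_j=U(\g)(V_j\otimes w)$. Then
$(\F-b_j)S_j\subset S_{j-1}$. In particular $I_V\subset J_\Theta(\lambda)$.
\end{lem}
\begin{proof}
The diagonal action of $C$ is $C\otimes1+1\otimes C+2\F$. On a module
generated by a highest weight vector of weight $\nu$, the element $C$ acts by
$\ang\nu{\nu+2\rho}$. Now $S_j/S_{j-1}$ is generated by highest weight vectors
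of weights $\lambda+\varpi$, where $\varpi$ is a highest weight of
$V_j/V_{j-1}$. So $\F$ acts on it by
\[
 \tfrac12\bigl(\ang{\lambda+\varpi}{\lambda+\varpi+2\rho}
 -\ang\lambda{\lambda+2\rho}-\ang\omega{\omega+2\rho}\bigr)=c(\varpi)=b_j .
\]
For the last claim take for $w$ the generator of $M_\Theta(\lambda)$.
\end{proof}

Now fix $\alpha\in\Theta$ such that $X_\alpha$ acts non-trivially on $V$. Let
$\gamma_1,\dots,\gamma_m=\alpha$ be a shortest path in the Dynkin diagram from
the set of simple roots not orthogonal to $\omega$ to $\alpha$. Let $v_1$ be a
highest weight vector of $V$, put $\varpi_1=\omega$, and for $1\le i\le m$ put
\[
 v_{i+1}=X_{-\gamma_i}v_i,\qquad \varpi_{i+1}=\varpi_i-\gamma_i,\qquad
 a_i=\ang{\varpi_i}{\gamma_i}.
\]
Here $a_1=\ang\omega{\gamma_1}>0$, and $a_i=-\ang{\gamma_{i-1}}{\gamma_i}>0$
for $i>1$. If $k>i$, then $\ang{\varpi_i}{\gamma_k}=0$. Also
$X_{-\gamma_k}v_i=0$, because $X_{-\gamma_k}$ kills $v_1$ and commutes with
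$X_{-\gamma_1},\dots,X_{-\gamma_{i-1}}$. The weight spaces with weights
$\ge\varpi_{m+1}$ are spanned by products of distinct $X_{-\gamma_k}$ applied
to $v_1$. Hence they are spanned by $v_1,\dots,v_{m+1}$.

For $j<i$ the difference $\beta=\varpi_j-\varpi_i=\gamma_j+\dots+\gamma_{i-1}$
is a root. We have $X_\beta v_j=0$, since $\varpi_j+\beta\not\le\omega$, and
$\ang{\varpi_j}\beta=a_j$. So $X_\beta X_{-\beta}v_j=a_jv_j$. It follows that
no $v_i$ vanishes, that $X_{-\beta}v_j$ spans $\mathbb Cv_i$, and that
\begin{equation}\label{eq:aj}
 X_{-\beta}X_\beta v_i=a_jv_i\qquad(\beta=\varpi_j-\varpi_i,\ j<i).
\end{equation}
All other positive root vectors kill $v_i$. As $X_\alpha v_{m+1}\ne0$, we also
see that
\begin{equation}\label{eq:not}
 \varpi_{m+1}\text{ is not $\Theta$-highest.}
\end{equation}
The constant in \eqref{eq:aj} does not depend on $i$. This is what produces
the product in the next lemma.

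\begin{lem}\label{lem:prod}
Let $q$ be a polynomial. If the entries of $q(\F)$ kill a highest weight
vector $w$ of weight $\nu$, then
\[
 \frac{q(z)}{z-c_\nu(\varpi_m)}\,
 \prod_{j<m}\Bigl(1+\frac{a_j}{z-c_\nu(\varpi_j)}\Bigr)
\]
is a polynomial in $z$.
\end{lem}
\begin{proof}
For $y\in V\otimes U(\g)w$ let $[y]\in V$ be the coefficient of $w$ in the
weight decomposition of the second factor. For a polynomial $h$ put
$T(h)v=[h(\F)(v\otimes w)]$. The operator $T(h)$ preserves weights. Let $v$
have weight $\varpi$ and put $y=h(\F)(v\otimes w)$. Negative root vectors
acting on $U(\g)w$ produce no multiple of $w$, so
\[
 [\F y]=\ang\nu\varpi[y]+\sum_{\beta>0}X_{-\beta}\,[(1\otimes X_\beta)y].
\]
Since $h(\F)$ commutes with the diagonal action and $X_\beta w=0$, we have
$(1\otimes X_\beta)y=h(\F)(X_\beta v\otimes w)-(X_\beta\otimes1)y$. Therefore
\[
 T(xh)v=\ang\nu\varpi T(h)v
 +\sum_{\beta>0}X_{-\beta}\bigl(T(h)X_\beta-X_\beta T(h)\bigr)v .
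\]
Write $T(h)v_i=t_i(h)v_i$. By \eqref{eq:diff},
$c_\nu(\varpi_i)=\ang\nu{\varpi_i}-\sum_{j<i}a_j$. So \eqref{eq:aj} gives
\[
 t_i(xh)=c_\nu(\varpi_i)\,t_i(h)+\sum_{j<i}a_jt_j(h).
\]
For the formal series $g_i=\sum_{k\ge0}t_i(x^k)z^{-k-1}$ this reads
\[
 \bigl(z-c_\nu(\varpi_i)\bigr)g_i=1+\sum_{j<i}a_jg_j .
\]
Passing from $i$ to $i+1$ multiplies the right side by
$1+a_i/(z-c_\nu(\varpi_i))$. Hence the expression in the lemma is $q(z)g_m$.
For $k\ge0$ its coefficient of $z^{-k-1}$ is $t_m(x^kq)=0$.
\end{proof}

The next criterion plays the role of \cite[Theorem~3.21]{OO}.

\begin{prop}\label{prop:crit}
Put $c_j=c(\varpi_j)$. The ideal $I_V$ excludes $\alpha$ unless
\[
 q_V(z)\prod_{j<m}\frac{z-c_j+a_j}{z-c_j}
\]
has a zero at $z=c_{m+1}$. In particular it excludes $\alpha$ if $\Lambda$ is
regular and $q_V(c_{m+1})\ne0$.
\end{prop}
\begin{proof}
Let $\nu=\lambda-\alpha$. Then $c_\nu(\varpi_j)=c_j$ for $j<m$, and
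$c_\nu(\varpi_m)=c_m-a_m=c_{m+1}$ by \eqref{eq:one} and \eqref{eq:diff}. So
the first claim follows from Lemma~\ref{lem:prod}.

For the second, let $j<m$ and $\beta=\gamma_j+\dots+\gamma_m$. The same two
formulas give
\[
 c_j-a_j-c_{m+1}=\ang\Lambda\beta-\tfrac12|\beta|^2
 =\tfrac12|\beta|^2\ang\Lambda{\beta^\vee-\alpha^\vee}.
\]
It suffices to show that $\beta^\vee-\alpha^\vee$ is a non-zero multiple of a
root. As $\beta-\alpha$ is a root, this is clear if $|\alpha|=|\beta|$.
Otherwise $|\beta-\alpha|\le\max(|\alpha|,|\beta|)$, since an irreducible root
system has at most two root lengths. Then $\ang\alpha\beta>0$, and
$\beta^\vee-\alpha^\vee$ is a coroot.
\end{proof}

We can now prove the main theorem with explicit generators.

\begin{thm}\label{thm:main}
Let $I\subset\Ann M_\Theta(\lambda)$ be a two sided ideal. In each of the
following cases \eqref{eq:gap} holds. Under \eqref{eq:B}, the Poisson
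transforms of $\mathcal B(G/P_\Xi;\tau)$ are therefore exactly the solutions
of $\mathcal M$ killed by $I$.

{\rm i)} The algebra $\g$ is a direct sum of classical algebras, $I\supset I_V$
for the natural representation $V$ of each summand (or its dual), and
$\Lambda$ is regular. On each summand $\mathfrak o_{2n}$, either no
$\Lambda_i=\ang\Lambda{\varepsilon_i}$ vanishes, or $\Lambda_n=0$ and $\Theta$
contains both or neither of $\varepsilon_{n-1}\pm\varepsilon_n$.

{\rm ii)} We have $\operatorname{Re}\ang\Lambda\beta>0$ for all roots
$\beta>0$, and $I\supset I_V$ for the fundamental representation $V$ attached
to each $\alpha\in\Theta$.

{\rm iii)} We have $\ang\Lambda{\beta^\vee}\notin\{0,-1,-2,\dots\}$ for all
roots $\beta>0$, and $I=\Ann M_\Theta(\lambda)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:red} and Lemma~\ref{lem:excl} we have to exclude a given
$\alpha\in\Theta$. In i) and ii), by Proposition~\ref{prop:crit}, it is enough
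to show that $c(\varpi)\ne c(\varpi_{m+1})$ for every $\Theta$-highest
$\varpi$. By \eqref{eq:not} the two weights are different.

i) Up to a common additive constant, $c(\pm\varepsilon_i)=\pm\Lambda_i$ and
$c(0)=-\frac12$. By regularity $c$ separates the non-zero weights, except
possibly $\pm\varepsilon_n$ for $\mathfrak o_{2n}$. If this exception occurs
and $\varpi_{m+1}=\pm\varepsilon_n$, then
$\alpha=\varepsilon_{n-1}\mp\varepsilon_n$. So $\Theta$ contains both roots
$\varepsilon_{n-1}\pm\varepsilon_n$, and neither of $\pm\varepsilon_n$ is
$\Theta$-highest.

There remains the zero weight of $\mathfrak o_{2n+1}$. If
$\alpha=\varepsilon_i-\varepsilon_{i+1}$, then
$\varpi_{m+1}=\varepsilon_{i+1}$. The equality $c(\varepsilon_{i+1})=c(0)$
would give $\Lambda_{i+1}=-\frac12$ and $\Lambda_i=\frac12$, against
regularity. If $\alpha=\varepsilon_n$, then $\varpi_{m+1}=0$ and
$\Lambda_n=\frac12$. The only other weight with the same value of $c$ is
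$-\varepsilon_n$, which is not $\Theta$-highest.

ii) Here $m=1$ and $|\omega-\alpha|=|\omega|$, so
\[
 c(\omega-\alpha)-c(\varpi)=\ang\Lambda{\omega-\alpha-\varpi}
 +\tfrac12\bigl(|\omega|^2-|\varpi|^2\bigr).
\]
For $\varpi=\omega$ this is $-\ang\Lambda\alpha\ne0$. Otherwise
$\varpi<\omega-\alpha$, and the real part is positive.

iii) This is the usual argument of translation to a wall. Take $V$ as in ii)
and suppose that $I$ kills a highest weight vector $w$ of weight
$\lambda-\alpha$. For $\Delta$ in the center of $U(\g)$, let $\Delta(\xi)$ be
its eigenvalue on highest weight vectors of weight $\xi-\rho$. Let $\varpi$
run over the highest weights of a composition series $V_j$. The filtration
$S_j$ shows that $\prod_\varpi(\Delta-\Delta(\Lambda+\varpi))$ kills
$V\otimes M_\Theta(\lambda)$. As a matrix over $U(\g)$ this operator thus has
entries in $I$, so it kills the highest weight vector $v_1\otimes w$. Since
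$\Delta$ is arbitrary, Harish-Chandra's theorem gives
\[
 \Lambda+\omega-\alpha=\sigma(\Lambda+\varpi)
\]
for some $\Theta$-highest $\varpi$ and some $\sigma$ in the Weyl group. Then
$\Lambda-\sigma\Lambda=\alpha-(\omega-\sigma\varpi)$ lies in the root lattice.
For $\Lambda$ as in iii) this forces $\Lambda-\sigma\Lambda\ge0$
\cite[\S\S3.4--3.5]{Hu}. So $\Lambda-\sigma\Lambda$ is $0$ or $\alpha$. By
regularity and \eqref{eq:one}, $\sigma$ is the identity or the reflection in
$\alpha$. Both give $\varpi=\omega-\alpha$, against \eqref{eq:not}.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:cas}, in i) and ii) we may take for $I$ the sum of the
$I_V$, with or without the central generators added in \cite{OS}. The two
alternatives for $\mathfrak o_{2n}$ are the strongly regular case and the case
$\bar\Theta$ of \cite[\S3.2]{OS}. Part ii) gives explicit equations for every
group and every boundary, including the harmonic case.
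\end{rem}

\section{Examples}

\subsection{$U(p,q)$}
Let $G$ be the universal covering group of $U(p,q)$, where $1\le q\le p$. Then
$\g=\mathfrak{gl}_{p+q}$ and
$\mathfrak k=\mathfrak{gl}_p\oplus\mathfrak{gl}_q$. Write
$-d\chi=\chi_{s,t}$, where $\chi_{s,t}(X,Y)=s\trace X+t\trace Y$. Let $e_a$ be
the standard basis of $V'=\mathbb C^{p+q}$, and $e_a^*$ the dual basis of the
dual module $V$. For $V$ and the trace form we have $-\F=\E:=(E_{ab})$. That
is,
\[
 h(\E)(e_b^*\otimes u)=\sum_ae_a^*\otimes h(\E)_{ab}\,u .
\]

For $i\le q$ put $\bar i=p+q+1-i$ and $E_i=E_{i\bar i}+E_{\bar ii}$. The $E_i$
span $\mathfrak a_{\mathfrak p}$. Fix $0=n_0<n_1<\dots<n_L=q$. For
$0\le k\le L$ let $V'_k$ be the isotropic space spanned by the
$e_i+e_{\bar i}$ with $i\le n_k$, and let $V'_{2L+1-k}$ be its orthogonal
space for the Hermitian form. Let $P_\Xi$ be the stabilizer of this flag. Note
that
\begin{equation}\label{eq:mid}
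 V'_{L+1}=V'_L\oplus\sum_{q<a\le p}\mathbb Ce_a .
\end{equation}

On the left, $\psi$ transforms under $\mathfrak p_\Theta$ by the character
$\kappa=\lambda+2\rho_\Theta$, where $2\rho_\Theta$ is the sum of the roots of
$\mathfrak n_\Theta$. This character equals $\chi_{s,t}$ on
$\mathfrak k\cap\mathfrak p_\Theta$. Define $\mu_k$ by $\kappa(E_i)=2\mu_k$
for $n_{k-1}<i\le n_k$. The numbers $s,t,\mu_k\in\mathbb C$ are arbitrary. Put
\begin{gather*}
 f(x)=\prod_{k=1}^L\bigl(x-\mu_k-\tfrac{s+t}2-n_{k-1}\bigr)
 \bigl(x+\mu_k-\tfrac{s+t}2-p-q+n_k\bigr),\\
 \tilde f(x)=(x-s-q)f(x).
\end{gather*}

Let $\eta$ be a weight of $V'_j/V'_{j-1}$. Then $\ang\kappa\eta$ equals
$\frac{s+t}2+\mu_k$, $s$ or $\frac{s+t}2-\mu_k$ according as $j$ is $k$, $L+1$
or $2L+2-k$. Moreover $\ang{2\rho_\Theta}\eta=\codim V'_j-\dim V'_{j-1}$.
Hence the numbers
\begin{equation}\label{eq:r}
 r_j=\ang\kappa\eta+\dim V'_{j-1}=\ang\lambda\eta+\codim V'_j
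\end{equation}
with $j\ne L+1$ are the roots of $f$, and $r_{L+1}=s+q$ if $p>q$. By
\eqref{eq:nat}, the first expression shows that the $-r_j$ are the numbers
$b_j$ of the pair $(V',-\kappa)$. The second shows that, in reverse order,
they are those of $(V,\lambda)$. Thus $q_V(\F)=\pm\tilde f(\E)$ if $p>q$, and
$q_V(\F)=f(\E)$ if $p=q$.

\begin{thm}\label{thm:upq}
Let $I^0$ be the left ideal generated by the $f(\E)_{ab}$ with $b>p$.

{\rm i)} We have $I^0\psi=0$. If $p=q$, all entries of $f(\E)$ kill $\psi$.

{\rm ii)} All entries of $\tilde f(\E)$ lie in
$I^0+\sum_{X\in\mathfrak k}U(\g)(X-\chi_{s,t}(X))$.
\end{thm}

This is \cite[Theorem~4.2]{OS}. Indeed, to obtain $(D\psi)(1)$ one projects
$D$ to $U(\mathfrak a_{\mathfrak p})$ along
$\mathfrak nU(\g)+\sum_XU(\g)(X-\chi_{s,t}(X))$ and substitutes $E_i=2\mu_k$.

\begin{proof}
i) Put $W=U(\g)\psi$ and let $\delta\in W^*$ be evaluation at the identity.
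Then $X\delta=-\kappa(X)\delta$ for $X\in\mathfrak p_\Theta$. Since
$\g=\mathfrak k+\mathfrak p_\Theta$,
\[
 S_j:=U(\g)(V'_j\otimes\delta)=U(\mathfrak k)(V'_j\otimes\delta).
\]
If $p>q$, let $Z$ be the subspace of $V\otimes W$ on which $\mathfrak{gl}_p$
acts by $\chi_{s,t}$. If $p=q$, let $Z=V\otimes W$. The space $Z$ is stable
under $\mathfrak k$ and $\E$, and it contains $e_b^*\otimes\psi$ for $b>p$.
Let $Z_j$ be the annihilator of $S_j$ in $Z$, so that $Z_0=Z$. The operators
$\F$ on $V\otimes W$ and on $V'\otimes W^*$ are transposes of each other.
Hence Lemma~\ref{lem:cas} gives
\[
 (\E-r_j)Z_{j-1}\subset Z_j\qquad(j\ne L+1).
\]

For $q<a\le p$, the element $E_{aa}$ acts by $s$ on $Z$ and by $1-s$ on
$e_a\otimes\delta$. The pairing is invariant, so $Z$ annihilates
$e_a\otimes\delta$, and therefore $U(\mathfrak k)(e_a\otimes\delta)$. By
\eqref{eq:mid} we get $Z_L=Z_{L+1}$, so no factor is needed at this step.
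Consequently $f(\E)Z$ annihilates $S_{2L+1}=V'\otimes U(\g)\delta$. An
analytic function on $G$ whose derivatives all vanish at the identity is zero.
Thus $f(\E)Z=0$.

ii) Let $u$ be a vector of a $\g$-module on which $\mathfrak k$ acts by
$\chi_{s,t}$. With a dot denoting the diagonal action,
\begin{equation}\label{eq:shift}
 (\E-s-q)(e_a^*\otimes u)=\sum_{b>p}E_{ba}\cdot(e_b^*\otimes u)\qquad(a\le p),
\end{equation}
as both sides equal $\sum_{b>p}(e_b^*\otimes E_{ba}u-e_a^*\otimes u)$. If
$I^0u=0$, then $f(\E)$ kills each $e_b^*\otimes u$ with $b>p$, and hence the
right side of \eqref{eq:shift}. So $\tilde f(\E)$ kills $V\otimes u$. Apply
this to the class of $1$ modulo the left ideal in the statement.
\end{proof}

The elements $\Delta_i=\trace\E^i$ generate the center of $U(\g)$. Let $d_i$
be their eigenvalues on $\psi$.

\begin{cor}\label{cor:upq}
Assume \eqref{eq:B} and let $\Lambda$ be regular. A real analytic function $u$
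on $G$ lies in $\mathcal P\,\mathcal B(G/P_\Xi;\tau)$ if and only if
\[
 Xu=\chi_{s,t}(X)u\ \ (X\in\mathfrak k),\qquad f(\E)_{ab}\,u=0,\qquad
 \Delta_iu=d_iu\ \ (2\le i\le 2L-1).
\]
Here $a$ is arbitrary, $b>p$ if $p>q$, and $b$ is arbitrary if $p=q$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:upq}~i) the kernel $\psi$ solves this left invariant
system. By \eqref{eq:kernel} so does every Poisson integral over $G/P_\Xi$.
Conversely, a solution $u$ is killed by $I_V$, by Theorem~\ref{thm:upq}~ii) if
$p>q$ and by assumption if $p=q$. In view of Theorem~\ref{thm:main}~i) it
remains to show that $u$ solves $\mathcal M$.

Write $h_{ab}=h(\E)_{ab}$ and put
\[
 R_+(h)=\sum_{a\le p}h_{aa}u,\qquad R_-(h)=\sum_{b>p}h_{bb}u,\qquad R=R_++R_- .
\]
Apply $h(\E)$ to \eqref{eq:shift}, take the coefficient of $e_a^*$ and sum
over $a\le p$. This gives
\[
 R_+\bigl((x-s-q)h\bigr)=\sum_{a\le p<b}E_{ba}h_{ab}u-pR_-(h)
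 =R_-\bigl((x-t-p)h\bigr).
\]
The second equality uses $\sum_{a,b>p}E_{ba}h_{ab}u=tR_-(h)$, which follows
from $[E_{ba},h_{ab}]=h_{bb}-h_{aa}$. Therefore
\begin{equation}\label{eq:trace}
 R\bigl((x-s-q)h\bigr)=R_-\bigl((2x-s-t-p-q)h\bigr).
\end{equation}
We know $R_-(1)=qu$, and $R(x^i)=d_iu$ for $0\le i\le2L-1$ since
$\Delta_1\in\mathfrak k$. So \eqref{eq:trace} determines $R_-(x^i)$ for
$i\le 2L-1$. The equations $R_-(hf)=0$ then determine all $R_-(x^i)$, and
\eqref{eq:trace} determines all $R(x^i)=\Delta_iu$. Each is a multiple of $u$
by a constant independent of the solution $u$. Taking $u=\psi$ identifies the
constants, so $\Delta_iu=d_iu$ for all $i$.

Finally, the center gives all invariant differential operators on the line
bundle. Indeed, the infinitesimal character with parameter
$\xi\in\mathfrak a_{\mathfrak p}^*$ has the coordinates
$\frac12(s+t\pm\xi(E_i))$ and $p-q$ coordinates independent of $\xi$. So the
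image of the center under $\gamma$ contains all the sums
$\sum_i\xi(E_i)^{2k}$, which generate the invariants of the restricted Weyl
group. Hence $u$ solves $\mathcal M$.
\end{proof}

\begin{exmp}[Shilov boundary]
For $L=1$ there are no trace conditions, and $f(x)=x^2-(p+s+t)x+f(0)$. The
entries $f(\E)_{ab}$ with $a\le p<b$ kill every $u$ on which $\mathfrak k$
acts by $\chi_{s,t}$. The entries with $a,b>p$ give the Hua equations
\[
 \sum_{i\le p}E_{ai}E_{ib}\,u=\delta_{ab}
 \bigl(\mu_1+\tfrac{s-t}2\bigr)\bigl(\mu_1-p-\tfrac{s-t}2\bigr)u .
\]
\end{exmp}

\begin{rem}
Our statements differ from those printed in \cite[\S4.1]{OS} in three places.
In ii) and iii) we take $p=q=L=2$ and $s=t=0$.

i) There the second factor of $f$ has $p$ in place of $p+q$. This is a
misprint, as \cite[Example~4.4]{OS} agrees with our $f$.

ii) There the trace conditions stop at $L-1$ in place of $2L-1$, which is too
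early. For $\mu=(3,\frac32)$ we have $(\Lambda(E_1),\Lambda(E_2))=(3,2)$, so
all hypotheses hold. But $f(0)=0$. Hence the constant functions satisfy the
shorter system, although they do not solve $\mathcal M$.

iii) There \eqref{eq:B} is replaced by the non-vanishing of the $c$-function.
The two are equivalent when the real part of
$\Lambda|_{\mathfrak a_{\mathfrak p}}$ is strictly dominant \cite{S1}, but in
general non-vanishing is not enough. For generic $\mu_1=\mu_2$ the
$c$-function is non-zero and $\Lambda$ is regular. Yet $\psi$ is then a kernel
of the Shilov boundary, so the image is a proper subspace of
$\mathcal A(G/K;\mathcal M)$. On the other hand the system is unchanged when
$\Lambda|_{\mathfrak a_{\mathfrak p}}$ is moved to the dominant chamber, so it
holds on all of $\mathcal A(G/K;\mathcal M)$.
\end{rem}

\subsection{Split $E_6$}
Proposition~\ref{prop:crit} applies in particular to the smallest
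representation of an exceptional algebra. It is stated in \cite[\S3.2]{OS}
that this representation alone gives \eqref{eq:gap} throughout the positive
chamber. The following example shows that it need not, which is why
Theorem~\ref{thm:main}~ii) uses several representations.

Let $G$ be split of type $E_6$, with Bourbaki's numbering of the simple roots
$\alpha_i$ and fundamental weights $\omega_i$. Take $|\alpha_i|^2=2$,
$\chi=1$, $\tau=1$ and $\omega=\omega_1$. Then $-c(\varpi)$ is the height of
$\omega-\varpi$. Let $\Theta'$ consist of all simple roots but $\alpha_2$. The
$\Theta'$-highest weights are $\omega_1$, $\omega_5-\omega_2$ and
$\omega_1-\omega_2$, so the polynomial for $\Theta'$ is $x(x+4)(x+11)$. For
$\Theta=\{\alpha_2\}$ the weights
\[
 \omega_1,\qquad \omega_2-\omega_5+\omega_6,\qquad
 -\omega_1+\omega_2+\omega_3-\omega_4
\]
are $\Theta$-highest, and $c$ takes the values $0$, $-4$, $-11$ on them. So the
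polynomial for $\Theta'$ divides the one for $\Theta$. The ideal $I_V$ for
$\Theta$ therefore lies in $J_{\Theta'}(0)$, and so do $J(0)$ and the central
elements of $\Ann M_\Theta(0)$. But $X_{-\alpha_2}$ lies in $J_\Theta(0)$ and
not in $J_{\Theta'}(0)$. Thus \eqref{eq:gap} fails.

\end{document}
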